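\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[NNSC fill-ins and the method of images]{NNSC fill-ins and the method of images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Miao's theorem that a closed Riemannian manifold has no fill-in
with nonnegative scalar curvature whose mean curvature is everywhere large.
One explicit conformal factor, made from the Green's function of a half-space, turns a cylinder
over the manifold into an asymptotically flat manifold of negative mass.
\end{abstract}

\maketitle

Take $m<0$ and consider the region $\{r\ge 1\}$ in the Schwarzschild metric
$(1-2m/r)^{-1}dr^2+r^2\gamma_o$, where $\gamma_o$ is the unit round metric on $S^2$.
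It is scalar flat, its mass is negative, and its boundary has mean curvature $2\sqrt{1-2m}$.
Hence $(S^2,\gamma_o)$ cannot bound a compact manifold with nonnegative scalar curvature and
mean curvature $H\ge 2\sqrt{1-2m}$: gluing the two pieces would violate the positive mass theorem.
We will see that the same argument applies to every closed Riemannian manifold.

Let $(\Sigma^{n-1},\gamma)$ be a closed Riemannian manifold, possibly disconnected,
and let $H$ be a function on $\Sigma$. A \emph{fill-in} of $(\Sigma,\gamma,H)$ is a compact orientable
Riemannian $n$-manifold whose boundary is isometric to $(\Sigma,\gamma)$ and has mean curvature $H$
with respect to the outward normal. (The unit ball in $\R^n$ has $H=n-1$.)
A fill-in with nonnegative scalar curvature is called an \emph{NNSC fill-in}.
As in \cite{Miao21}, $n\ge3$ stands for a dimension in which the Riemannian positive mass theorem holds.
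See \cite{SchoenYau79, Schoen89} for $n\le 7$ and \cite{SchoenYau17, BrendleWang} for all $n$.

Gromov \cite{Gromov18} bounded $\min_\Sigma H$ for spin NNSC fill-ins, and Shi, Wang and Wei \cite{SWW}
did so for all NNSC fill-ins when $\Sigma$ embeds in $\R^n$. The general case is due to Miao.

\begin{thm}[Miao \cite{Miao21}]\label{thm-Miao}
Suppose $\Sigma=\p\Omega$ for a compact $n$-manifold $\Omega$, and let $\gamma$ be a metric on $\Sigma$.
Then every NNSC fill-in of $(\Sigma,\gamma,H)$ satisfies $\min_\Sigma H<H_0$,
for a constant $H_0$ determined by $\gamma$ and $\Omega$.
\end{thm}

Miao extends $\gamma$ to a metric of positive scalar curvature on $\Omega\# T^n$, attaches the fill-in,
smooths the corner, and applies the obstruction of Schoen and Yau \cite{SchoenYau79-MM}.
The first step is the extension theorem of \cite{SWW}. Its proof starts from a positive scalar curvature
metric with uncontrolled boundary, given for example by the $h$-principle \cite{Gromov69}.
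It then corrects the boundary metric with a collar, obtained from a quasilinear parabolic equation,
and a further gluing (see also \cite[Section 3.12.1]{Gromov19}).
Lee, Lesourd and Unger \cite{LLU} removed the dependence on $\Omega$ and allowed noncompact fill-ins,
again by means of the extension theorem.
Stronger results are now available, including bounds on the total mean curvature \cite{FHH, WangWei}
and sharp comparison theorems without a spin assumption \cite{WWXZ, JiangWang}.

The aim of this note is to prove Theorem \ref{thm-Miao} by a direct calculation.
We need no extension theorem, $h$-principle or null-cobordism, and we solve no differential equation.
The one result we quote is the positive mass theorem with corners. It takes the place of the
corner smoothing and the Schoen--Yau obstruction in \cite{Miao21}.

To state it, recall that an end is \emph{asymptotically flat} if it has coordinates
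$y\in\R^n\setminus\{\text{ball}\}$ in which $g_{ij}=\delta_{ij}+O_2(|y|^{-\tau})$ for some $\tau>\frac{n-2}{2}$,
and the scalar curvature $R(g)$ is integrable. Here $O_2$ indicates that each of the first two derivatives gains one
order of decay. With $\omega_{n-1}$ the area of the unit sphere, the mass of the end is
\begin{equation}\label{eq-mass}
\mathfrak m=\frac{1}{2(n-1)\omega_{n-1}}\lim_{\rho\to\infty}\int_{|y|=\rho}
(\p_j g_{ij}-\p_i g_{jj})\,\frac{y^i}{|y|}.
\end{equation}

\begin{thm}[Positive mass theorem with corners \cite{Miao02}]\label{thm-corner}
Let $X^n$ be a complete, connected, orientable manifold with a single end, which is asymptotically flat.
Suppose $X$ is obtained by gluing two smooth Riemannian manifolds $X_-$ and $X_+$
with nonnegative scalar curvature by an isometry of their compact boundaries.
Let $H_\pm$ be the mean curvature of the common boundary in $X_\pm$, with respect to the normal
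pointing from $X_-$ to $X_+$. If $H_-\ge H_+$, then $\mathfrak m\ge0$.
\end{thm}

No condition is placed on the topology of $X_\pm$, and they need not be connected.
For this formulation, see \cite[Theorem 3.2]{LLU} and the paragraph following it.

We prove Theorem \ref{thm-Miao} in the following form.

\begin{thm}\label{thm-main}
For every closed Riemannian manifold $(\Sigma^{n-1},\gamma)$ there is a constant $H_0$,
depending only on $(\Sigma,\gamma)$, such that $(\Sigma,\gamma,H)$ has no NNSC fill-in if $\min_\Sigma H\ge H_0$.
\end{thm}

The idea is to look at the Dirichlet Green's function of a half-space as its pole approaches the boundary.
The constant term at the pole, which will be the mass up to a factor, tends to $-\infty$.
Away from the pole the function tends to zero, so it can be cut off at little cost
and placed on a cylinder over $\Sigma$.

Several ingredients are familiar. Extensions of negative mass are a standard obstruction to fill-ins;
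see \cite{SWWZ, SWW}. Blowing up a point by a Green's function to produce an asymptotically flat end
is Schoen's device \cite{Schoen84}, and the mass of Dirichlet Green's functions is considered in \cite{HH}.
The use of a manifold bounded by two copies of $\Sigma$, instead of $\Omega$, appears in \cite{LLU}.
What we add is the function \eqref{eq-u} below and the observation that it works for every $(\Sigma,\gamma)$.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Write $z=(x,t)\in\R^{n-1}\times\R$, and let $g_{_E}$ and $\Delta$ be the Euclidean metric and Laplacian.
Fix a smooth function $\chi:\R^n\to[0,1]$ with compact support in $\{|z|<1\}$ and equal to $1$ on $\{|z|\le\frac12\}$.
For $0<\e<\frac14$, put $p=(0,\e)$ and define, on the slab $\{0\le t\le1\}$ with $p$ removed,
\begin{equation}\label{eq-u}
u=1+t(1-t)+\chi G,\qquad G=|z-p|^{2-n}-|z+p|^{2-n}.
\end{equation}
There $G$ is harmonic and nonnegative, and $G=0$ at $t=0$, while $\chi=0$ at $t=1$.
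So $u\ge1$, with $u=1$ on both faces of the slab. Moreover,
\[
-\Delta u=2-2\nabla\chi\cdot\nabla G-G\Delta\chi .
\]
The last two terms are supported in $\{\frac12\le|z|\le1\}$, where $G\to0$ in $C^1$ as $\e\to0$.
Fix $\e$ so small that $-\Delta u\ge1$. The function $u$ now depends only on $n$.
Near $p$ we have $u=|z-p|^{2-n}+h(z)$, where $h$ is smooth and
\begin{equation}\label{eq-h}
h(p)=1+\e(1-\e)-(2\e)^{2-n}<\tfrac54-2<0 .
\end{equation}

Next we move $u$ to $\Sigma\times[0,1]$. Choose coordinates $\xi$ centered at a point of $\Sigma$
with $\gamma_{ij}(0)=\delta_{ij}$. For large $\lambda$, the coordinates $x=\lambda\xi$ identify
$Q=\{|x|\le1,\ 0\le t\le1\}$ with a subset of $\Sigma\times[0,1]$, on which
$\lambda^2\gamma=\gamma_{ij}(x/\lambda)\,dx^idx^j$.
Extend $u$ smoothly by $1+t(1-t)$ outside $Q$. Let $\eta(z)=\chi((z-p)/\e)$, which is supported in the interior of $Q$, and set
\[
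g_\lambda=\eta\, g_{_E}+(1-\eta)(\lambda^2\gamma+dt^2).
\]
This metric is Euclidean on the ball $B=\{|z-p|<\e/2\}$. It equals $\lambda^2\gamma+dt^2$ outside $Q$ and near
$\Sigma\times\{0,1\}$, and it converges to $g_{_E}$ in $C^2(Q)$ as $\lambda\to\infty$.
Therefore its conformal Laplacian $L=-\Delta_{g_\lambda}+\frac{n-2}{4(n-1)}R(g_\lambda)$ satisfies
\begin{itemize}
\item $Lu=-\Delta u=2$ on $B\setminus\{p\}$;
\item $Lu\to-\Delta u\ge1$ uniformly on the compact set $Q\setminus B$;
\item $Lu=2+\frac{n-2}{4(n-1)}\lambda^{-2}R(\gamma)\,(1+t(1-t))\to2$ uniformly outside $Q$.
\end{itemize}
Fix $\lambda$, depending on $(\Sigma,\gamma)$, so large that $Lu>0$ everywhere, and let
\[
N=(\Sigma\times[0,1])\setminus\{p\},\qquad g=u^{\frac4{n-2}}g_\lambda .
\]
Then $R(g)=\frac{4(n-1)}{n-2}\,u^{-\frac{n+2}{n-2}}Lu>0$.

Near the puncture, the inversion $y=(z-p)/|z-p|^2$ gives $g=v^{\frac4{n-2}}\sum_i(dy^i)^2$, where
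\[
v=|y|^{2-n}u=1+|y|^{2-n}\,h\big(p+y/|y|^2\big)=1+h(p)|y|^{2-n}+O_2(|y|^{1-n}).
\]
Since $Lu=2$ there, $R(g)=O(|y|^{-n-2})$ is integrable. Thus $(N,g)$ is the union of a compact set and one
asymptotically flat end. The integrand in \eqref{eq-mass} is
$4(n-1)h(p)|y|^{1-n}+O(|y|^{-n})$, so by \eqref{eq-h}
\begin{equation}\label{eq-negative}
\mathfrak m=2h(p)<0 .
\end{equation}

Along $\p N$, we have $u=1$ and $g_\lambda$ is a product. Hence $\p N$ consists of two copies of $(\Sigma,\lambda^2\gamma)$,
and its mean curvature in $g$, with respect to the normal $\nu=\pm\p_t$ pointing into $N$, is
\[
H_+=\tfrac{2(n-1)}{n-2}\,\p_\nu u\le C_n .
\]
The constant $C_n$ depends only on $n$, because $u|_Q$ does and $\p_\nu u=1$ outside $Q$.

Let $H_0=\lambda C_n$, and suppose $(M,g_{_M})$ is an NNSC fill-in of $(\Sigma,\gamma,H)$ with $\min_\Sigma H\ge H_0$.
Then $(M,\lambda^2g_{_M})$ has boundary $(\Sigma,\lambda^2\gamma)$ and mean curvature $H_-=H/\lambda\ge C_n\ge H_+$.
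Attach one copy of it to $N$ along $\Sigma\times\{0\}$ and another along $\Sigma\times\{1\}$.
The result is the double of $M$ with a point removed, so it is orientable.
Theorem \ref{thm-corner}, applied to the component containing the end, gives $\mathfrak m\ge0$.
This contradicts \eqref{eq-negative}.
\end{proof}

For $n=2$ the statement is also true: by the Gauss--Bonnet theorem, $\min_\Sigma H\le2\pi/\ell$,
where $\ell$ is the length of the shortest component of $\Sigma$.

The version with a negative lower bound on the scalar curvature follows from Gromov's product trick \cite{Gromov18},
just as in \cite{Miao21}. As there, this raises the dimension in which the positive mass theorem is used, here to $n+2$.

\begin{thm}\label{thm-negative}
For every closed Riemannian manifold $(\Sigma^{n-1},\gamma)$ and every $\sigma>0$ there is a constant $H_\sigma$,
depending only on $(\Sigma,\gamma)$ and $\sigma$, such that $(\Sigma,\gamma,H)$ has no fill-in with scalar curvature
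at least $-\sigma$ if $\min_\Sigma H\ge H_\sigma$.
\end{thm}

\begin{proof}
Let $\gamma_\sigma$ be the round metric on $S^2$ with scalar curvature $\sigma$. If $M$ is such a fill-in, then
$M\times(S^2,\gamma_\sigma)$ is an NNSC fill-in of $(\Sigma\times S^2,\gamma+\gamma_\sigma,H)$.
Take for $H_\sigma$ the constant that Theorem \ref{thm-main} assigns to $(\Sigma\times S^2,\gamma+\gamma_\sigma)$.
\end{proof}

We end with a remark on the size of $H_0$. In the proof of Theorem \ref{thm-main}, the metric $\gamma$ matters only
for the inequality $Lu>0$. Outside $Q$ this holds once $\lambda^{-2}R(\gamma)\ge-1$, and on $Q$ it holds once
$\lambda^2\gamma$ is close enough to the Euclidean metric. So there is a constant $\delta_n>0$ with the following property.
Suppose $R(\gamma)\ge-r^{-2}$ on $\Sigma$, and $r^{-2}\gamma$ is $\delta_n$-close in $C^2$ to the Euclidean metric on
one closed coordinate unit ball. Then every NNSC fill-in of $(\Sigma,\gamma,H)$ satisfies
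\[
\min_\Sigma H<\frac{C_n}{r}.
\]
This estimate is far from sharp. It would be interesting to know whether an equally explicit construction
can reach the total mean curvature bounds of \cite{FHH, WangWei}.

\begin{thebibliography}{99}

\bibitem{BrendleWang}
S. Brendle and Y. Wang,
\emph{A dimension descent scheme for the positive mass theorem in arbitrary dimension}, arXiv:2604.08473.

\bibitem{FHH}
G. Frenck, B. Hanke and S. Hirsch,
\emph{Surgery and total mean curvature}, arXiv:2601.10617.

\bibitem{Gromov69}
M. Gromov,
\emph{Stable mappings of foliations into manifolds}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{33} (1969), 707--734.

\bibitem{Gromov18}
M. Gromov,
\emph{Scalar curvature of manifolds with boundaries: natural questions and artificial constructions}, arXiv:1811.04311.

\bibitem{Gromov19}
M. Gromov,
\emph{Four lectures on scalar curvature}, arXiv:1908.10612.

\bibitem{HH}
A. Hermann and E. Humbert,
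\emph{About the mass of certain second order elliptic operators}, arXiv:1401.1614.

\bibitem{JiangWang}
X. Jiang and Z. Wang,
\emph{Hyperbolic comparison and rigidity for the hyperspherical radius}, arXiv:2610.28450.

\bibitem{LLU}
D. A. Lee, M. Lesourd and R. Unger,
\emph{Noncompact fill-ins of Bartnik data}, arXiv:2211.06280.

\bibitem{Miao02}
P. Miao,
\emph{Positive mass theorem on manifolds admitting corners along a hypersurface},
Adv. Theor. Math. Phys. \textbf{6} (2002), 1163--1182.

\bibitem{Miao21}
P. Miao,
\emph{Nonexistence of NNSC fill-ins with large mean curvature},
Proc. Amer. Math. Soc. \textbf{149} (2021), 2705--2709.

\bibitem{Schoen84}
R. Schoen,
\emph{Conformal deformation of a Riemannian metric to constant scalar curvature},
J. Differential Geom. \textbf{20} (1984), 479--495.

\bibitem{Schoen89}
R. Schoen,
\emph{Variational theory for the total scalar curvature functional for Riemannian metrics and related topics},
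Lecture Notes in Math. \textbf{1365}, Springer, 1989, 120--154.

\bibitem{SchoenYau79}
R. Schoen and S.-T. Yau,
\emph{On the proof of the positive mass conjecture in general relativity},
Comm. Math. Phys. \textbf{65} (1979), 45--76.

\bibitem{SchoenYau79-MM}
R. Schoen and S.-T. Yau,
\emph{On the structure of manifolds with positive scalar curvature},
Manuscripta Math. \textbf{28} (1979), 159--183.

\bibitem{SchoenYau17}
R. Schoen and S.-T. Yau,
\emph{Positive scalar curvature and minimal hypersurface singularities}, arXiv:1704.05490.

\bibitem{SWW}
Y. Shi, W. Wang and G. Wei,
\emph{Total mean curvature of the boundary and nonnegative scalar curvature fill-ins},
J. Reine Angew. Math. \textbf{784} (2022), 215--250.

\bibitem{SWWZ}
Y. Shi, W. Wang, G. Wei and J. Zhu,
\emph{On the fill-in of nonnegative scalar curvature metrics},
Math. Ann. \textbf{379} (2021), 235--270.

\bibitem{WWXZ}
G. Wang, J. Wang, Z. Xie and B. Zhu,
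\emph{Scalar-mean rigidity theorem and Llarull's theorem for nonspin manifolds}, arXiv:2609.15907.

\bibitem{WangWei}
W. Wang and G. Wei,
\emph{Diffusion and reaction in the quasi-spherical equation: mean curvature deformations for fill-ins}, arXiv:2609.13999.

\end{thebibliography}

\end{document}
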